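\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bD{\mathbf{D}}
\newcommand\bL{\mathbf{L}}
\newcommand\bSW{\mathbf{SW}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fS{\mathfrak{S}}
\newcommand\su{\mathfrak{su}}
\newcommand\sD{\mathcal{D}}
\newcommand\sG{\mathcal{G}}
\newcommand\sM{\mathcal{M}}
\newcommand\sO{\mathcal{O}}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\asd{\mathrm{asd}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\PU}{PU}
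\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[PU(2) monopoles of Dirac index one]
{PU(2) Monopoles of Dirac Index One and Witten's Conjecture in Low Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feehan and Leness that the Donaldson
and Seiberg-Witten series of an abundant, effective four-manifold of
Seiberg-Witten simple type obey Witten's formula in degrees less than
$c=-\frac14(7\chi+11\sigma)$. We show that it suffices to use $\PU(2)$
monopoles whose Dirac operator has index one, and that the only links to be
evaluated are those of isolated points. One calculation in a complex
projective space evaluates them all.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Feehan and Leness proved in \cite{FL2a}, \cite{FL2b} that Witten's formula
\cite{Witten} for the Donaldson series is correct in low degrees for a large
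class of four-manifolds. Our aim is to give a short proof of their theorem.

Let $X$ be a closed, connected, oriented, smooth four-manifold with $b_1(X)=0$
and odd $b_2^+(X)\geq3$, and fix a homology orientation. In terms of its Euler
characteristic $\chi$ and signature $\sigma$, put
\[
\chi_h=\tfrac14(\chi+\sigma)\geq 2,
\qquad
c=-\tfrac14(7\chi+11\sigma)=-7\chi_h-\sigma .
\]
Let $x$ be the homology class of a point. For $w\in H^2(X;\ZZ)$, the Donaldson
and Seiberg-Witten series are the formal power series in $h\in H_2(X;\RR)$
\begin{align*}
\bD^w_X(h)&=D^w_X\bigl((1+\tfrac12x)e^h\bigr),\\
\bSW^w_X(h)&=\sum_{\fs}(-1)^{\frac12(w^2+c_1(\fs)\cdot w)}SW_X(\fs)\,
e^{\langle c_1(\fs),h\rangle},
\end{align*}
where $\fs$ runs over the spin$^c$ structures. Let $B$ be the set of classes
$c_1(\fs)$ with $SW_X(\fs)\neq0$, and let $B^\perp\subset H^2(X;\ZZ)$ be its
orthogonal complement for the intersection form $Q_X$. One says that $X$ has
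\emph{SW-simple type} if $K^2=2\chi+3\sigma$ for each $K\in B$.

\begin{thm}[{\cite[Theorem 1.1]{FL2a}}]
\label{thm:Main}
Suppose that $X$, as above, has SW-simple type and is abundant and effective.
Let $\La\in B^\perp$ and $w\in H^2(X;\ZZ)$ satisfy $\La^2=2-(\chi+\sigma)$ and
$w-\La\equiv w_2(X)\pmod2$. Then
\begin{align*}
\bD^w_X(h)&\equiv0\equiv\bSW^w_X(h)\pmod{h^{c-2}},\\
\bD^w_X(h)&\equiv2^{2-c}e^{\frac12Q_X(h,h)}\bSW^w_X(h)\pmod{h^{c}}.
\end{align*}
\end{thm}

A congruence modulo $h^n$ is an equality of the terms of degree less than $n$.
The two remaining hypotheses originate in \cite{FKLM}.

\begin{defn}
The manifold $X$ is \emph{abundant} if $B^\perp$ contains classes $f_1,f_2$
with $f_1^2=f_2^2=0$ and $f_1\cdot f_2=1$. It is \emph{effective} if
\cite[Conjecture 3.1]{FKLM} holds for the $\PU(2)$-monopole cobordisms that
compute its Donaldson invariants: the pairing with the link of a Seiberg-Witten
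stratum, in any Uhlenbeck level $\ell\geq0$, is a multiple of the
Seiberg-Witten invariant of that stratum.
\end{defn}

To avoid flat connections, $D_X^w$ is defined by a count on the blow-up
$X\#\overline{\CC\PP}{}^2$, so the cobordisms in question lie over the blow-up.
This is where the conjecture is applied in the original argument (see the
proof of Theorem 1.2 in \cite{FL2b}), and we understand the hypothesis in the
same way. The exact statement that we use is \eqref{eq:Effective}.

The vanishing assertions in Theorem \ref{thm:Main} are due to Feehan,
Kronheimer, Leness, and Mrowka \cite{FKLM}. They, and the rest of the theorem,
were deduced from the general formula \cite[Theorem 1.2]{FL2b}. To prove that
formula, Feehan and Leness build a virtual normal bundle for each top-level
Seiberg-Witten moduli space, find its Chern character by the index theorem for
families, and evaluate its Segre classes. They also construct a link of the
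whole anti-self-dual stratum, an auxiliary cohomology class $\mu_c$ with its
own geometric representatives, and a blow-up formula for link pairings. Later
work reaches all degrees by heavier means: \cite{FLMany} rests on the cobordism
formula of \cite{FLMemoir}, which assumes properties of gluing maps, and
\cite{GNY} treats projective surfaces through Mochizuki's formula and instanton
counting.

We need none of these constructions, and we use no result of \cite{FKLM},
\cite{FL2a}, or \cite{FL2b}. Besides standard Donaldson and Seiberg-Witten
theory, we quote only the analytic foundations in \cite{Feehan}, \cite{FL1},
which also underlie the original proof. We do not recover the more general
formula of \cite{FL2b}, which allows manifolds that are not of simple type.

\subsection{An outline of the proof of Theorem \ref{thm:Main}}
We use the cobordism of Pidstrigach and Tyurin \cite{PT} (see also \cite{OT}).
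As in \cite{FL2b}, we cut it down to an oriented one-manifold and count the
ends. Two observations make the count short.

First, the Dirac index can always be taken to be one. In degree $c-2$ the given
class $\La$ already has this property. In lower degrees we change $\La$ on the
blow-up, keeping it fixed modulo two. The Donaldson classes alone then cut out
a one-manifold, and $\mu_c$ is never needed.

Second, we apply the hypotheses before computing anything. Effectiveness
removes the strata with zero invariant, and by simple type the remaining strata
are finite sets. The cut-down anti-self-dual moduli space is finite as well. So
each point to be examined is an isolated fixed point of a circle that acts with
weight one on the normal directions. One lemma evaluates both kinds of point,
signs included.

That lemma is the familiar calculation at an isolated reducible connection
\cite{DK}, or the simplest case of localization \cite{AB}, \cite{GP}; the
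relevance of localization is discussed in \cite[\S1]{FL2b}. Zentner
\cite{Zentner} has used a one-dimensional $\PU(2)$-monopole cobordism to prove
a vanishing theorem for negative definite manifolds. The formula that we reach
in Proposition \ref{prop:LowDegree} is a case of \cite[Theorem 1.4]{FL2b}, and
the comparison of two classes in Lemma \ref{lem:SWVanishing} adapts a remark at
the end of \cite[\S2]{FKLM}.

\subsection{A guide to the article}
Section \ref{sec:Prelim} states the results that we quote and fixes
conventions. In \S\ref{sec:Links} we count the ends of a cobordism of index
one. In \S\ref{sec:Proof} we choose the cobordisms and prove Theorem
\ref{thm:Main}.

\section{Preliminaries}
\label{sec:Prelim}
Let $Y=X\#\overline{\CC\PP}{}^2$, let $e$ be the class of the exceptional
sphere, and let $e^*$ be its Poincar\'e dual. The number $\chi_h$ is the same
for $X$ and $Y$. In this section and the next, $w$ and $\La$ denote classes in
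$H^2(Y;\ZZ)$ such that $\langle w,e\rangle$ is odd and $\La-w$ is
characteristic. We put
\begin{equation}
\label{eq:pdelta}
p=4+\sigma(Y)-\La^2,\qquad \delta=-p-3\chi_h,
\end{equation}
and assume $\delta\geq0$. Because $\La-w$ is characteristic,
\begin{equation}
\label{eq:wSquare}
w^2\equiv\sigma(Y)-\La^2\pmod4 .
\end{equation}

\subsection{PU(2) monopoles}
Choose a spin$^c$ structure $(\rho,W^\pm)$ with $c_1(W^+)=\La-w$. By
\eqref{eq:wSquare}, for each $\ell\geq0$ there is a Hermitian two-plane bundle
$E_\ell$ with $c_1(E_\ell)=w$ and $p_1(\su(E_\ell))=p+4\ell$. Write $E=E_0$.
Fix unitary connections on $\det W^+$ and on $\det E=\det E_\ell$. A
\emph{$\PU(2)$ monopole} consists of a unitary connection $A$ on $E_\ell$, with
the fixed determinant, and a section $\Phi$ of $W^+\otimes E_\ell$ such that
\begin{equation}
\label{eq:PU2}
\fS(A,\Phi)=\bigl((F_A^+)_0-\tau\rho^{-1}(\Phi\otimes\Phi^*)_{00},\
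D_A\Phi+\rho(\vartheta)\Phi\bigr)=0 .
\end{equation}
The subscripts indicate trace-free parts, $\tau$ is an automorphism of the
bundle of self-dual two-forms close to the identity, and $\vartheta$ is a
complex one-form. The usual Sobolev completions are understood. The Dirac
operator on $W^+\otimes E_\ell$ has complex index
\[
\tfrac14\bigl(p+4\ell+\La^2-\sigma(Y)\bigr)=1+\ell,
\]
which explains our choice of $p$.

Let $\sG\subset\hat\sG$ be the groups of unitary gauge transformations with
determinant one and with constant determinant, respectively. The determinant
identifies $\hat\sG/\sG$ with $S^1$. Set $\sM_\ell=\fS^{-1}(0)/\hat\sG$. A pair
is \emph{reducible} if $A$ preserves a splitting into line bundles. Let
$\sM_\ell^{*,0}\subset\sM_\ell$ consist of the irreducible pairs with
$\Phi\not\equiv0$. The pairs with $\Phi\equiv0$ form the moduli space
$M_\ell^{\asd}$ of anti-self-dual connections on $\su(E_\ell)$.

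\subsection{Uhlenbeck compactness and transversality}
A connected open set $\nu\subset Y$ is \emph{suitable} if
$H_1(\nu;\ZZ/2)\to H_1(Y;\ZZ/2)$ is onto. We quote the following facts.

\begin{thm}
\label{thm:Foundations}
For a generic choice of the metric, the Clifford map $\rho$, and
$(\tau,\vartheta)$, the following hold.
\begin{enumerate}
\item The closure $\bar\sM$ of $\sM_0$ in
$\bigsqcup_\ell\sM_\ell\times\Sym^\ell(Y)$, with the Uhlenbeck topology, is
compact and metrizable. Convergence to $[A,\Phi,\mathbf y]$ implies convergence
modulo gauge on compact subsets of $Y-\mathbf y$ \cite[Theorem 1.1]{FL1}.
\item The differential of $\fS$ is onto along $\sM_\ell^{*,0}$, which is
therefore a manifold of dimension $2\delta+1-6\ell$
\cite[Theorem 1.3]{Feehan}, \cite{Teleman}.
\item Every point of $M_\ell^{\asd}$ is irreducible and has $d_A^+$ onto, and
$\dim M_\ell^{\asd}=2\delta-8\ell$ \cite[\S4.3]{DK}, \cite[\S2]{KM}.
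\item The connection at any point of $\sM_\ell^{*,0}$ or $M_\ell^{\asd}$ stays
irreducible on each suitable open set \cite[Theorem 5.11]{FL1},
\cite[\S2]{KM}.
\end{enumerate}
\end{thm}

In (3), flat connections are excluded because $w$ is odd on a sphere \cite{MM}.

\subsection{Moduli spaces of Seiberg-Witten monopoles}
Each spin$^c$ structure $\fs$ on $Y$ is $W\otimes L_1$ for a line bundle $L_1$,
unique up to isomorphism. Put $L_2=\det E\otimes L_1^*$ and $L=\Hom(L_1,L_2)$,
so that
\begin{equation}
\label{eq:Classes}
2c_1(L_1)=w-\La+c_1(\fs),\qquad c_1(L)=\La-c_1(\fs).
\end{equation}
Comparing Chern classes, we have $L_1\oplus L_2\cong E_\ell$ exactly when
$\ell$ equals
\[
\ell(\fs)=\tfrac14\bigl((c_1(\fs)-\La)^2-p\bigr).
\]
Let $M_\fs$ be the moduli space of pairs $(A_1,\Psi)$, where $A_1$ is a
connection on $L_1$ and $\Psi$ is a section of $W^+\otimes L_1$, that solve
\begin{equation}
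\label{eq:SW}
F^+_{\det(W^+\otimes L_1)}-\eta=\tau\rho^{-1}(\Psi\otimes\Psi^*)_0,
\qquad D_{A_1}\Psi+\rho(\vartheta)\Psi=0 .
\end{equation}
Here $\eta$ is the self-dual curvature of the fixed connection on
$\det W^+\otimes\det E$.

\begin{lem}
\label{lem:Reducibles}
For generic parameters, the reducible locus in $\sM_\ell$ is the disjoint union
of the $M_\fs$ with $\ell(\fs)=\ell$. The spaces $M_\fs$ with $\ell(\fs)\geq0$
are compact and regular, they contain no point with $\Psi\equiv0$, and all but
finitely many are empty. When such a space has dimension zero, its signed count
is $SW_Y(\fs)$.
\end{lem}

\begin{proof}
Let $(A_1\oplus A_2,\Psi_1\oplus\Psi_2)$ solve \eqref{eq:PU2}. By Theorem
\ref{thm:Foundations}(3) the spinor is not zero, so we may assume
$\Psi_1\not\equiv0$. The off-diagonal part of the curvature equation is
$(\Psi_2\otimes\Psi_1^*)_0=0$. A scalar $2\times2$ matrix of rank at most one
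is zero, so $\Psi_2$ vanishes wherever $\Psi_1$ does not. Unique continuation
for the Dirac equation gives $\Psi_2\equiv0$. What remains of \eqref{eq:PU2} is
\eqref{eq:SW}. The spinor determines the summand $L_1$, and an isomorphism of
such summands extends uniquely with determinant one. This identifies the
reducible locus, and shows that $\Psi\not\equiv0$ on $M_\fs$.

The set where $\Psi\neq0$ is open and dense, and on it the variations of $\tau$
and $\vartheta$ span the targets of the two equations pointwise. Hence the
parametrized moduli space is regular, and the Sard-Smale theorem applies. For
$\tau$ near the identity, the Weitzenb\"ock formula gives
$\Delta|\Psi|^2\leq C|\Psi|^2-C^{-1}|\Psi|^4$ with $C$ independent of $\fs$;
the first-order term due to $\vartheta$ is absorbed by $|\nabla\Psi|^2$.
Compactness and finiteness follow from the resulting bound on $\Psi$ in the
usual way \cite{Morgan}. The bound persists along a generic path from
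$(\tau,\vartheta,\eta)$ to standard parameters $(\id,0,\eta')$. Since
$b_2^+>1$, this path meets no solution with $\Psi\equiv0$, so it gives a
compact oriented cobordism to the moduli space that defines $SW_Y(\fs)$.
\end{proof}

\subsection{Orientations}
\label{subsec:Orient}
Write $P=d^*+d^+$ for the operator on ordinary one-forms and $P_A$ for its
twist by $\su(E)$. The homology orientation orients the determinant line
$\det P$. If $A$ preserves a splitting $E=L_1\oplus L_2$, then
$\su(E)=i\RR\oplus L$ and $P_A=P\oplus P_L$, with $P_L$ complex linear. This
gives an orientation $o(L)$ of $\det P_A$. Donaldson's theorem
\cite[\S3]{Donaldson}, \cite[\S7.1.6]{DK} says that the lines $\det P_A$ have a
continuous, gauge-invariant orientation $o(w)$, the one used to define $D_Y^w$,
and that for each splitting
\begin{equation}
\label{eq:DonaldsonSign}
o(L)=(-1)^{c_1(L_1)^2}o(w).
\end{equation}

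Let $\sD_{A,\Phi}$ be the differential of $\fS$ together with the Coulomb
condition for $\sG$. The path $\sD_{A,t\Phi}$, $0\leq t\leq1$, joins it to
$P_A\oplus(D_A+\rho(\vartheta))$, so its real index is $2\delta+2$. We orient
$\det\sD_{A,\Phi}$ by transporting $o(w)$ and the complex orientation of the
Dirac operator along this path. Seiberg-Witten moduli spaces are oriented by
the same procedure, with $P$ in place of $P_A$ \cite[\S6.6]{Morgan}.

We orient the quotient by a circle action so that minus the generator of the
action, followed by an oriented basis of the quotient, is an oriented basis.
Thus $(\CC^N-0)/S^1=(0,\infty)\times\CC\PP^{N-1}$ as oriented manifolds.
Applied to $\hat\sG/\sG$, this rule orients $\sM_0^{*,0}$.

\subsection{Geometric representatives and Donaldson invariants}
We recall the construction in \cite[\S2]{KM}, \cite[\S9.2]{DK}. For a homology
class $\beta$, let $\mu(\beta)$ be the slant product with $\beta$ of
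$-\frac14p_1$ of the universal $\SO(3)$ bundle. Fix a monomial
\[
z=h_1\cdots h_d\,x^m,\qquad h_i\in H_2(Y;\ZZ),\quad d+2m=\delta .
\]
For each factor $\beta_i$ of $z$ one chooses a suitable neighborhood $\nu_i$ of
a surface or point representing it. In the space of irreducible connections
over $\nu_i$ modulo gauge, there is a closed, co-oriented, stratified subspace
$V_i$ dual to $\mu(\beta_i)$. It has codimension two for a surface and four for
a point, and its singular strata have further codimension at least two. It
carries a rational multiplicity, which is included in all counts and integrals
below. The choices can be made so that:
\begin{itemize}
\item for each $y\in Y$, the $V_i$ with $y\in\bar\nu_i$ have total codimension
at most four;
\item any collection of the $V_i$, pulled back by restriction, intersects
transversely in each $M_\ell^{\asd}$ and each $\sM_\ell^{*,0}$.
\end{itemize}
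The second condition uses Theorem \ref{thm:Foundations}(4) and the fact that
generic representatives are transverse to any given countable family of maps
from finite-dimensional manifolds.

Let $V(z)$ be the intersection of all the pulled-back $V_i$. Then
$V(z)\cap M_0^{\asd}$ is finite, and its signed count is $D_Y^w(z)$. The
invariants of $X$ are given, for $v\in H^2(X;\ZZ)$ and $h\in H_2(X;\RR)$, by
\begin{equation}
\label{eq:DBlowUp}
D_X^v(h^dx^m)=D_Y^{v+e^*}(e\,h^dx^m).
\end{equation}
They are zero unless $d+2m\equiv-v^2-3\chi_h\pmod4$.

\section{Isolated singularities and their links}
\label{sec:Links}
Because the Dirac index is one,
\[
Z=V(z)\cap\sM_0^{*,0}
\]
is an oriented one-manifold. In this section we locate its ends and count them.

\subsection{The ends of the cobordism}
For $\ell(\fs)\geq0$, put
$R_\fs=\bar\sM\cap(M_\fs\times\Sym^{\ell(\fs)}(Y))$. By Lemma
\ref{lem:Reducibles},
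\[
S=\bigl(V(z)\cap M_0^{\asd}\bigr)\sqcup\bigsqcup_{\ell(\fs)\geq0}R_\fs
\]
is a finite disjoint union of compact sets.

\begin{lem}
The set $Z\cup S$ is compact.
\end{lem}

\begin{proof}
Let $[A,\Phi,\mathbf y]\in\bar\sM$ be a limit of points of $Z$, in level
$\ell$. If $A$ is reducible, the limit lies in some $R_\fs$. Otherwise, by
Theorem \ref{thm:Foundations}(1) and (4), $A$ lies in each $V_i$ for which
$\bar\nu_i$ misses $\mathbf y$. These $V_i$ have total codimension at least
$2\delta-4\ell$. Their intersection therefore has dimension at most $1-2\ell$
in $\sM_\ell^{*,0}$, and at most $-4\ell$ in $M_\ell^{\asd}$. Hence $\ell=0$,
and the limit lies in $Z$ or in $V(z)\cap M_0^{\asd}$.
\end{proof}

Let $C$ be open and closed in $S$. Choose a continuous function $f$ on
$Z\cup S$, smooth on $Z$, equal to $0$ near $C$ and to $1$ near $S-C$. Then
$df$ has compact support in $Z$, and we define
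\[
N(C)=\int_Z df .
\]
Two choices of $f$ differ by a function with compact support in $Z$, so $N(C)$
is independent of the choice. It is additive over disjoint unions, and taking
$f=0$ gives
\begin{equation}
\label{eq:Total}
N(S)=0 .
\end{equation}
By Stokes' theorem, $N(C)$ counts the points where $Z$ crosses the boundary of
a small neighborhood of $C$, with outward crossings positive. In other words,
it is the intersection number of $V(z)$ with a link of $C$, whichever link is
used. For $C=R_\fs$ and Dirac index one, this is up to sign the number in
\cite[Conjecture 3.1]{FKLM}. Effectiveness therefore gives
\begin{equation}
\label{eq:Effective}
N(R_\fs)=0\quad\text{whenever }SW_Y(\fs)=0 .
\end{equation}

\subsection{The link of an isolated fixed point}
Let $H=H_0\oplus H_1$ and $H'=H_0'\oplus H_1'$ be Hilbert spaces, where $S^1$
acts trivially on the real spaces $H_0,H_0'$ and by scalars on the complex
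spaces $H_1,H_1'$. On $(H-H_0)/S^1$, let $\sO(1)$ be the line bundle whose
sections are the equivariant maps to $\CC$, and put $u=c_1(\sO(1))$.

\begin{lem}
\label{lem:Local}
Let $F$ be a smooth equivariant map from a neighborhood of $0\in H$ to $H'$,
with $F(0)=0$. Suppose that $DF(0)=T_0\oplus T_1$, where $T_0$ is invertible
and $T_1$ is Fredholm of complex index $n\geq1$, and that $DF$ is onto along
$F^{-1}(0)-0$. Orient this manifold by the orientation of $\det DF$ which at
the origin is the complex orientation of $\det T_1$. Then the origin has
arbitrarily small neighborhoods in $F^{-1}(0)/S^1$ whose boundary is a closed
$(2n-2)$-manifold $\bL$ with
\[
\langle u^{n-1},[\bL]\rangle=1 .
\]
\end{lem}

\begin{proof}
Write $\Ker T_1=\CC^{n+r}$ and $\Coker T_1=\CC^r$, and let $\Pi$ be the
orthogonal projection onto the range of $DF(0)$. By the implicit function
theorem, $(\Pi F)^{-1}(0)$ is locally an equivariant graph over a ball in
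$\CC^{n+r}$. On this graph $F$ becomes an equivariant map $\varphi$ to $\CC^r$.
Away from the origin $\varphi$ vanishes transversely, and the stated
orientation is that of $\varphi^{-1}(0)$ as a preimage.

Let $\eps>0$ be a small regular value of the norm of $\CC^{n+r}$ on
$\varphi^{-1}(0)-0$. The restriction of $\varphi$ to the sphere of radius
$\eps$ is then a transverse section of $\sO(1)^{\oplus r}$ over
$\CC\PP^{n+r-1}$. Its oriented zero set is $\bL$, so
$\langle u^{n-1},[\bL]\rangle=\langle u^{n-1+r},[\CC\PP^{n+r-1}]\rangle=1$.
\end{proof}

\subsection{Anti-self-dual points and Seiberg-Witten points}
We apply Lemma \ref{lem:Local} to both kinds of singularity.

\begin{lem}
\label{lem:Contributions}
\leavevmode
\begin{enumerate}
\item $N(V(z)\cap M_0^{\asd})=D_Y^w(z)$.
\item If $\ell(\fs)=0$ and $M_\fs$ has dimension zero, then
\[
N(R_\fs)=(-1)^{c_1(L_1)^2+m}\,2^{-\delta}\,SW_Y(\fs)
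\prod_{i=1}^d\langle c_1(\fs)-\La,h_i\rangle .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=[A,\Phi]$ be a point of one of these two finite sets, and let
$\epsilon(q)$ be its sign in the Donaldson or Seiberg-Witten count. The
stabilizer of $(A,\Phi)$ in $\hat\sG$ is a circle. It consists of the
transformations $\lambda\,\id_E$ in case (1), and $\diag(1,\lambda)$ on
$L_1\oplus L_2$ in case (2). By the slice theorem \cite[Proposition 2.8]{FL1},
the space of pairs modulo $\hat\sG$ is, near $q$, the quotient of the Coulomb
slice $H$ by this circle. The determinants $\lambda^2$ and $\lambda$ both have
positive degree, so in both cases the stabilizer induces the same quotient
orientation as $\hat\sG/\sG$.

(1) Near $[A]$, the co-oriented space $V(z)$ is the zero set of a map $\gamma$
to $\RR^{2\delta}$ that depends only on the connection. Take $F=(\fS,\gamma)$.
The circle acts trivially on forms and by scalars on spinors. The operator
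$T_0=(d_A^+,D\gamma)$ on $\Ker d_A^*$ is invertible by transversality, and
$T_1=D_A+\rho(\vartheta)$ has index one. The zeros of $F$ near the origin,
other than the origin itself, are regular and represent the points of $Z$ near
$q$. By the definition of $\epsilon(q)$, the orientation of $Z$ is
$\epsilon(q)$ times that of Lemma \ref{lem:Local}. The lemma, with $n=1$, shows
that the signed number of outward crossings is $\epsilon(q)$. Summing over $q$
proves (1).

(2) Take $F=\fS$. The circle acts trivially on the summands $i\RR$ of $\su(E)$
and $W^\pm\otimes L_1$ of $W^\pm\otimes E$. It acts by scalars on the
complementary summands $L$ and $W^\pm\otimes L_2$. Each operator
$\sD_{A,t\Phi}$ commutes with this action, so it is the sum of an invariant
part and a complex-linear part. Up to positive constant factors, the invariant
part is the deformation operator of \eqref{eq:SW} at $(A_1,t\Psi)$. It is
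invertible at $t=1$, since $M_\fs$ is regular of dimension zero. The other
nearby zeros of $F$ represent points of $\sM_0^{*,0}$, because $q$ is isolated
among the reducibles and $\Phi\not\equiv0$. Thus Lemma \ref{lem:Local} applies,
with $n=\delta+1$.

Transport the orientation of that lemma to $t=0$. On the invariant part we
obtain $\epsilon(q)$ times the product of the homology orientation of $\det P$
and the complex orientation of the Dirac operator on $W^+\otimes L_1$; this is
the definition of $\epsilon(q)$. On the other part we obtain the complex
orientations for $P_L$ and for the Dirac operator on $W^+\otimes L_2$.
Altogether we obtain $\epsilon(q)\,o(L)$ times the complex orientation of the
Dirac operator on $W^+\otimes E$. By \eqref{eq:DonaldsonSign}, the orientation
of $\sM_0^{*,0}$ near $q$ is therefore $\epsilon(q)(-1)^{c_1(L_1)^2}$ times
that of the lemma. For a generic radius $\bL$ is transverse to $Z$, and so
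\[
N(q)=\epsilon(q)(-1)^{c_1(L_1)^2}
\langle\mu(h_1)\cdots\mu(h_d)\mu(x)^m,[\bL]\rangle .
\]

The universal $\SO(3)$ bundle over $\bL\times Y$ is obtained from the pullback
of $\su(E)=i\RR\oplus L$ to the slice by dividing by the stabilizer. It is thus
$i\RR\oplus(\sO(1)\boxtimes L)$, and its Pontrjagin class is $(u+c_1(L))^2$. By
\eqref{eq:Classes}, on $\bL$ we have
\[
\mu(h_i)=\tfrac12\langle c_1(\fs)-\La,h_i\rangle\,u,
\qquad \mu(x)=-\tfrac14u^2 .
\]
Now use $\langle u^\delta,[\bL]\rangle=1$ and sum over $q$.
\end{proof}

\begin{prop}
\label{prop:IndexOne}
Assume \eqref{eq:Effective}. Suppose that each $\fs$ with $SW_Y(\fs)\neq0$ has
a moduli space of expected dimension zero and has $\ell(\fs)\leq0$. Then for
$d+2m=\delta$ and $h_i\in H_2(Y;\RR)$,
\begin{multline*}
D_Y^w(h_1\cdots h_d\,x^m)\\
=(-1)^{m+1}2^{-\delta}\sum_{\ell(\fs)=0}(-1)^{\frac14(w-\La+c_1(\fs))^2}
SW_Y(\fs)\prod_{i=1}^d\langle c_1(\fs)-\La,h_i\rangle .
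\end{multline*}
\end{prop}

\begin{proof}
For integral $h_i$, substitute \eqref{eq:Effective} and Lemma
\ref{lem:Contributions} into \eqref{eq:Total}, and use \eqref{eq:Classes}. Both
sides are multilinear, so the formula extends to real classes.
\end{proof}

\section{Donaldson and Seiberg-Witten series in low degrees}
\label{sec:Proof}
The rest of the proof is algebra. Assume that $X$ satisfies the hypotheses of
Theorem \ref{thm:Main}, and fix $f_1,f_2\in B^\perp$ as in the definition of
abundance. From now on $\La$ and $w$ are classes on $X$. We call $(\La,w)$
\emph{admissible} if $\La\in B^\perp$, $\La^2=2-4\chi_h$, and $w-\La$ is
characteristic. Put
\[
S^w_{\La,d}(h)=\sum_\fs(-1)^{\frac12(w^2+c_1(\fs)\cdot w)}SW_X(\fs)
\langle c_1(\fs)-\La,h\rangle^d ,
\]
so that
\begin{equation}
\label{eq:Generating}
e^{-\langle\La,h\rangle}\bSW_X^w(h)=\sum_{d\geq0}\frac1{d!}S^w_{\La,d}(h).
\end{equation}

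\subsection{Reduction to Dirac index one}
The following lemma supplies the classes needed below degree $c-2$.

\begin{lem}
\label{lem:Lattice}
For $\La\in B^\perp$ and $i\in\ZZ$, there is a class $\La'\in B^\perp$ with
$\La'\equiv\La\pmod2$ and $(\La')^2=\La^2-8i$.
\end{lem}

\begin{proof}
Write $\La=af_1+bf_2+\La_0$, with $\La_0$ orthogonal to $f_1$ and $f_2$. It
suffices to replace $(a,b)$ by a pair with the same parities and with product
$ab-4i$. If $a$ is odd, use $(1,ab-4i)$, and argue symmetrically if $b$ is odd.
If both are even, use $(2,\frac12ab-2i)$.
\end{proof}

\begin{prop}
\label{prop:LowDegree}
If $(\La,w)$ is admissible and $d+2m<c+2$, then
\[
D_X^w(h^dx^m)=
\begin{cases}
(-1)^m2^{2-c}S^w_{\La,d}(h)&\text{if }d+2m=c-2,\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
As in \eqref{eq:wSquare}, $w^2\equiv\sigma-2\pmod4$, so
$-w^2-3\chi_h\equiv c-2\pmod4$. We may therefore assume that $d+2m=c-2-4j$ with
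$j\geq0$. Write $j=2i+k$ with $k\in\{0,1\}$. Choose $\La'$ by Lemma
\ref{lem:Lattice}, taking $\La'=\La$ if $i=0$. We apply Proposition
\ref{prop:IndexOne} to the monomial $e\,h^dx^m$ and the classes
\[
\tilde w=w+e^*,\qquad\tilde\La=\La'+2ke^*
\]
on $Y$. Their difference is characteristic, and $\tilde\La^2=\La^2-4j$, so
\eqref{eq:pdelta} gives
\[
p=1+\sigma+4\chi_h+4j,\qquad\delta=c-1-4j=1+d+2m,
\]
as required.

Since $X$ has simple type, the blow-up formula \cite{FS} describes the support
of $SW_Y$ as follows. Each $\fs$ in the support of $SW_X$, with $K=c_1(\fs)$,
contributes two structures $\fs^\pm$, with $c_1(\fs^\pm)=K\pm e^*$ and
$SW_Y(\fs^\pm)=SW_X(\fs)$, and there are no others. Their moduli spaces have
dimension zero. From $K^2=8\chi_h+\sigma$ and $K\cdot\La'=0$ we find
\[
4\ell(\fs^\pm)=(K\pm e^*-\tilde\La)^2-p=1-(2k\mp1)^2-8i-4j .
\]
If $j>0$, this is negative. Every term of the sum in Proposition
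\ref{prop:IndexOne} is then zero, and $D_X^w(h^dx^m)=0$ by \eqref{eq:DBlowUp}.

If $j=0$, then $\ell(\fs^\pm)=0$. Write $w-\La+K=2l$. The signs attached to
$\fs^+$ and $\fs^-$ in Proposition \ref{prop:IndexOne} are
$(-1)^{(l+e^*)^2}=-(-1)^{l^2}$ and $(-1)^{l^2}$, while
$\langle K\pm e^*-\La,e\rangle=\mp1$. The two terms are therefore equal, and
\[
D_X^w(h^dx^m)=(-1)^{m+1}2^{2-c}\sum_\fs(-1)^{l^2}SW_X(\fs)
\langle K-\La,h\rangle^d .
\]
Finally, $K$ is characteristic, $K\cdot\La=0$, and $\frac12\La^2$ is odd, so
\[
\tfrac12(w^2+K\cdot w)=\tfrac12(2l+\La-K)\cdot(2l+\La)
\equiv\tfrac12\La^2-K\cdot l\equiv1+l^2\pmod2 .
\]
This gives the stated sign.
\end{proof}

\subsection{Vanishing of the Seiberg-Witten series}
The left side of the formula in Proposition \ref{prop:LowDegree} does not
involve $\La$. This forces the low-degree terms of $\bSW_X^w$ to vanish.

\begin{lem}
\label{lem:SWVanishing}
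If $(\La,w)$ is admissible, then $\bSW_X^w$ has no term of degree less than
$c-2$ and no term of degree $c-1$.
\end{lem}

\begin{proof}
Conjugating a spin$^c$ structure multiplies its invariant by $(-1)^{\chi_h}$
\cite{Morgan}, and $K\cdot w\equiv w^2\equiv\sigma\pmod2$ for $K\in B$. Hence
\[
\bSW_X^w(-h)=(-1)^{\chi_h+\sigma}\bSW_X^w(h)=(-1)^c\,\bSW_X^w(h),
\]
which proves the second assertion.

For the first we may assume $c\geq3$. Put $t=1-2\chi_h$, an odd integer with
$t\leq-3$, and set
\[
\La_1=f_1+tf_2,\qquad\La_2=tf_1+f_2,\qquad v=w-\La+\La_1 .
\]
Both $(\La_1,v)$ and $(\La_2,v)$ are admissible, so Proposition
\ref{prop:LowDegree} gives $S^v_{\La_1,c-2}=S^v_{\La_2,c-2}$. The classes
$\La_1,\La_2$ form a basis of the nondegenerate plane $\RR f_1+\RR f_2$. There
is therefore a class $h_0$, Poincar\'e dual to an element of that plane, with
$\langle\La_1,h_0\rangle=-1$ and $\langle\La_2,h_0\rangle=0$. Every $K\in B$
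vanishes on $h_0$. For real $s$ we obtain
\[
\sum_{d=0}^{c-2}\binom{c-2}{d}s^{c-2-d}S^v_{\La_1,d}(h)
=S^v_{\La_1,c-2}(h+sh_0)=S^v_{\La_2,c-2}(h+sh_0),
\]
and the right side is independent of $s$. Thus $S^v_{\La_1,d}=0$ for $d<c-2$,
and \eqref{eq:Generating} gives $\bSW_X^v\equiv0\pmod{h^{c-2}}$. Since
$v-w\in B^\perp$, the series $\bSW_X^w$ and $\bSW_X^v$ agree up to an overall
sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
If $c<2$, then both series vanish modulo $h^c$, by Proposition
\ref{prop:LowDegree} and Lemma \ref{lem:SWVanishing}. Let $c\geq2$. Lemma
\ref{lem:SWVanishing} and \eqref{eq:Generating} show that $S^w_{\La,d}=0$ for
$d<c-2$ and that
\[
e^{\frac12Q_X(h,h)}\bSW_X^w(h)\equiv\bSW_X^w(h)
\equiv\frac{S^w_{\La,c-2}(h)}{(c-2)!}\pmod{h^c}.
\]
The terms of $\bD_X^w$ of degree less than $c$ involve $D_X^w(h^dx^m)$ with
$d<c$ and $m\leq1$. By Proposition \ref{prop:LowDegree}, all of these vanish
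except possibly the one with $(d,m)=(c-2,0)$, and
\[
\bD_X^w(h)\equiv2^{2-c}\,\frac{S^w_{\La,c-2}(h)}{(c-2)!}\pmod{h^c}.
\]
The theorem follows from these two displays.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology},
Topology \textbf{23} (1984), 1--28.

\bibitem{Donaldson}
S.~K. Donaldson, \emph{The orientation of Yang-Mills moduli spaces and
4-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem{DK}
S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry of four-manifolds},
Oxford Univ. Press, Oxford, 1990.

\bibitem{Feehan}
P.~M.~N. Feehan, \emph{Generic metrics, irreducible rank-one PU(2) monopoles,
and transversality}, Comm. Anal. Geom. \textbf{8} (2000), 905--967.

\bibitem{FKLM}
P.~M.~N. Feehan, P.~B. Kronheimer, T.~G. Leness, and T.~S. Mrowka, \emph{PU(2)
monopoles and a conjecture of Mari\~no, Moore, and Peradze}, Math. Res. Lett.
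\textbf{6} (1999), 169--182.

\bibitem{FL1}
P.~M.~N. Feehan and T.~G. Leness, \emph{PU(2) monopoles. I: Regularity,
Uhlenbeck compactness, and transversality}, J. Differential Geom. \textbf{49}
(1998), 265--410.

\bibitem{FL2a}
\bysame, \emph{PU(2) monopoles and links of top-level Seiberg-Witten moduli
spaces}, J. Reine Angew. Math. \textbf{538} (2001), 57--133.

\bibitem{FL2b}
\bysame, \emph{PU(2) monopoles. II: Top-level Seiberg-Witten moduli spaces and
Witten's conjecture in low degrees}, J. Reine Angew. Math. \textbf{538} (2001),
135--212.

\bibitem{FLMany}
\bysame, \emph{Witten's conjecture for many four-manifolds of simple type}, J.
Eur. Math. Soc. \textbf{17} (2015), 899--923.

\bibitem{FLMemoir}
\bysame, \emph{An SO(3)-monopole cobordism formula relating Donaldson and
Seiberg-Witten invariants}, Mem. Amer. Math. Soc. \textbf{256} (2018),
no.~1226.

\bibitem{FS}
R.~Fintushel and R.~Stern, \emph{Immersed spheres in 4-manifolds and the
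immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995), 145--157.

\bibitem{GNY}
L.~G\"ottsche, H.~Nakajima, and K.~Yoshioka, \emph{Donaldson = Seiberg-Witten
from Mochizuki's formula and instanton counting}, Publ. Res. Inst. Math. Sci.
\textbf{47} (2011), 307--359.

\bibitem{GP}
T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent.
Math. \textbf{135} (1999), 487--518.

\bibitem{KM}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Embedded surfaces and the structure of
Donaldson's polynomial invariants}, J. Differential Geom. \textbf{41} (1995),
573--734.

\bibitem{Morgan}
J.~W. Morgan, \emph{The Seiberg-Witten equations and applications to the
topology of smooth four-manifolds}, Princeton Univ. Press, Princeton, NJ, 1996.

\bibitem{MM}
J.~W. Morgan and T.~S. Mrowka, \emph{A note on Donaldson's polynomial
invariants}, Internat. Math. Res. Notices (1992), no.~10, 223--230.

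\bibitem{OT}
C.~Okonek and A.~Teleman, \emph{Quaternionic monopoles}, Comm. Math. Phys.
\textbf{180} (1996), 363--388.

\bibitem{PT}
V.~Pidstrigach and A.~Tyurin, \emph{Localisation of the Donaldson's invariants
along Seiberg-Witten classes}, arXiv:dg-ga/9507004.

\bibitem{Teleman}
A.~Teleman, \emph{Moduli spaces of PU(2)-monopoles}, Asian J. Math. \textbf{4}
(2000), 391--435.

\bibitem{Witten}
E.~Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. \textbf{1}
(1994), 769--796.

\bibitem{Zentner}
R.~Zentner, \emph{Teleman's Casson-type instanton invariant is zero}, SFB 701
preprint 09033, Universit\"at Bielefeld, 2009.

\end{thebibliography}

\end{document}
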